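\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\Pl}{{\operatorname{Pl}}}
\newcommand{\He}{{\operatorname{He}}}
\newcommand{\ct}{{\operatorname{ct}}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\erf}{{\operatorname{erf}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\bt}{{\underline t}}
\newcommand{\ve}{\varepsilon}

\title[The asymptotic Thrall problem]{The asymptotic Thrall problem: \\ a criterion, a limit law and a phase transition}
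\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Roichman and Tsilevich showed that many sequences of higher Lie characters become proportional to the regular character.
We determine exactly which sequences do: the cycle type must have $o(\sqrt n)$ fixed points and $o(n)$ cycles of length two.
More generally, we find all the limit laws of the normalized multiplicities under the Plancherel measure. There is a phase transition at $\sqrt n$ fixed points.
We also give a positive tableau formula which approximates the decomposition whenever the cycles of length at least three have large total length.
The proofs rest on a generating function of Adin, Heged\H{u}s and Roichman.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\lambda \vdash n$ have $m_i = m_i(\lambda)$ parts of size $i$, and put $z_\lambda := \prod_i i^{m_i} m_i!$.
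The higher Lie character $\psi^\lambda$ is a character of $S_n$ of degree $n!/z_\lambda$, induced from the centralizer of a permutation of cycle type $\lambda$ (see Subsection~\ref{subsec:hLc}).
Thrall's problem~\cite{Thrall} asks for the multiplicities $\langle \psi^\lambda, \chi^\nu \rangle$ of the irreducible characters in $\psi^\lambda$.
Positive rules are known in special cases, for example when $\lambda$ has one part~\cite{KW}, two parts~\cite{HJKY}, or only parts of size $1$ and $2$~\cite{IRS}. There is also a general formula with signs~\cite{Schocker}.

An asymptotic version of the problem was proposed by Adin, Roichman and Tsilevich~\cite{ART}.
Let $f^\nu := \chi^\nu(1)$, and let $\Pl_n(\nu) := (f^\nu)^2/n!$ be the Plancherel measure on partitions of $n$. The normalized multiplicity
\[
    R_\lambda(\nu) := \frac{z_\lambda \, \langle \psi^\lambda, \chi^\nu \rangle}{f^\nu}
\]
is a nonnegative random variable with mean $1$ under $\Pl_n$.
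Consider a sequence of partitions $\lambda \vdash n$ with $n \to \infty$; we suppress the index of the sequence.
We say that $\psi^\lambda$ {\em tends to be regular} if $R_\lambda \to 1$ in probability.
The notion goes back to the work of Adin and Frumkin~\cite{AF} on the conjugacy character.
For $\lambda = (n)$ it follows from Swanson's estimates~\cite{Swanson}, and in~\cite{ART} it is established for many other families, and for a random cycle type.
To our knowledge, the problem of determining all the sequences with this property has remained open.
Our first result solves it.

\begin{theorem}\label{t:criterion}
    The characters $\psi^\lambda$ tend to be regular if and only if
    \[
        m_1(\lambda) = o(\sqrt n) \qquad \text{and} \qquad m_2(\lambda) = o(n).
    \]
\end{theorem}

In particular, parts of size at least $3$ need no restriction at all.

\begin{corollary}\label{cor:families}
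    For rectangles $\lambda = (r^k)$ with $r \ge 3$, the characters $\psi^\lambda$ tend to be regular whenever $rk \to \infty$.
    For hooks $\lambda = (n-k,1^k)$, they tend to be regular if and only if $k = o(\sqrt n)$.
\end{corollary}

Theorem~\ref{t:criterion} is a consequence of a description of all the possible limits of $R_\lambda$.
Let $\xi_2, \xi_3, \ldots$ be independent standard Gaussian variables. For $0 \le \alpha, \beta \le 1$ and $j \ge 2$, put
\[
    a_j = a_j(\alpha,\beta) :=
    \begin{cases}
        \alpha^j/\sqrt j, & \text{if $j$ is odd;} \\
        (\alpha^j - \beta^{j/2})/\sqrt j, & \text{if $j$ is even.}
    \end{cases}
\]
For $\alpha, \beta < 1$ define
\[
    L_{\alpha,\beta} := \prod_{j \ge 2} \frac{1}{\sqrt{1+\beta^j}}
    \exp\left( \frac{\xi_j^2}{2} - \frac{(\xi_j - a_j)^2}{2(1+\beta^j)} \right).
\]
This product converges almost surely to a positive limit.

\begin{theorem}\label{t:limit}
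    Assume that $m_1/\sqrt n \to \alpha \in [0,\infty]$ and $2m_2/n \to \beta \in [0,1]$.
    \begin{enumerate}
        \item[(a)] If $\alpha < 1$ and $\beta < 1$, then $R_\lambda \to L_{\alpha,\beta}$ in distribution.
        \item[(b)] If $\alpha \ge 1$ or $\beta = 1$, then $R_\lambda \to 0$ in probability.
    \end{enumerate}
\end{theorem}

Every sequence has a subsequence to which Theorem~\ref{t:limit} applies.
In case (b), almost all the dimension of $\psi^\lambda$ is carried by shapes which are atypical for the Plancherel measure.
The next result gives the multiplicities in that regime as well.
Let $\lambda^*$ consist of the parts of $\lambda$ of size at least $3$.
Let $T_\lambda(\nu)$ be the number of standard Young tableaux of skew shape $\nu/\kappa$, summed over all partitions $\kappa \vdash m_1 + 2m_2$ with exactly $m_1$ columns of odd length.

\begin{theorem}\label{t:tableaux}
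    There is an absolute constant $C$ such that, for every $\lambda \vdash n$ with $\lambda^* \ne \varnothing$,
    \[
        \sum_{\nu \vdash n} f^\nu
        \left| \langle \psi^\lambda, \chi^\nu \rangle - \frac{T_\lambda(\nu)}{z_{\lambda^*}} \right|
        \le \frac{C}{\sqrt{|\lambda^*|}} \, \psi^\lambda(1).
    \]
\end{theorem}

One may also ask for convergence on all shapes of the typical size, rather than on most of them.
For $B \ge 1$, a partition $\nu \vdash n$ is {\em $B$-balanced} if it has at most $B\sqrt n$ rows and at most $B\sqrt n$ columns.

\begin{theorem}\label{t:balanced}
    If $m_i(\lambda) = o(n^{i/4})$ for $i = 1,2,3,4$ then, for every fixed $B \ge 1$, $R_\lambda(\nu) \to 1$ uniformly over all $B$-balanced $\nu \vdash n$.
\end{theorem}

In none of these four conditions can $o$ be replaced by $O$; see Proposition~\ref{t:sharp}.
All these results are asymptotic, and do not give an exact positive rule for Thrall's problem.

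The main tool comes from the work of Adin, Heged\H{u}s and Roichman~\cite{AHR} on descent sets.
They compute the values of all higher Lie characters at once, as an exponential of a M\"obius sum, and then specialize the variables.
We specialize the variable which marks fixed points. This turns their formula into an orthogonal expansion of $R_\lambda$, with explicit coefficients.
Only the parts of size $1$ and $2$ survive in the limit. Their contribution to the exponent is at most quadratic in the remaining variables, and this accounts for the Gaussian form of $L_{\alpha,\beta}$.

Several other ideas are borrowed.
Comparing an induced character with the Plancherel measure class by class is done by Kempe and Shalev~\cite{KS}.
The passage from an $L^2$ expansion to an infinite product follows the pattern of Janson's work on contiguity~\cite{Janson}.
The scales $\sqrt n$ and $n$ occur in the work of Eberhard and Garzoni~\cite{EG} on random generation, and the scale $\sqrt n$ in the work of Baik and Rains~\cite{BR} on involutions.
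Gaussian fluctuations with a shifted mean or a doubled variance were found by M\'eliot~\cite{Meliot} for Schur--Weyl and Gelfand measures.

\medskip

The paper proceeds as follows.
Section~\ref{sec:prel} contains definitions and background.
The generating function, and a majorant for it, are derived in Section~\ref{sec:gf}.
Section~\ref{sec:long} deals with the parts of size at least $3$ and proves Theorem~\ref{t:tableaux}.
Section~\ref{sec:short} deals with the parts of size $1$ and $2$.
Theorems~\ref{t:criterion} and~\ref{t:limit} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{t:balanced} in Section~\ref{sec:balanced}.
Finally, Section~\ref{sec:random} gives applications to random cycle types.

\section{Preliminaries}\label{sec:prel}

In this section we recall the definition of higher Lie characters, attach a density to each character of $S_n$, and collect the facts that we need about Gaussian variables.

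\subsection{Higher Lie characters}\label{subsec:hLc}

The centralizer of a permutation of cycle type $\lambda$ is
\[
    Z_\lambda \cong \prod_{i \ge 1} G_i \wr S_{m_i},
\]
where $G_i$ is cyclic of order $i$. It has order $z_\lambda$.
We call the cycles of the given permutation {\em blocks}; thus $Z_\lambda$ permutes and rotates the blocks.

\begin{definition}
    Choose a faithful linear character $\zeta_i$ of $G_i$ for each $i$.
    Let $\omega^\lambda$ be the linear character of $Z_\lambda$ which restricts to $\zeta_i$ on each copy of $G_i$, and is trivial on each $S_{m_i}$.
    The {\em higher Lie character} of type $\lambda$ is $\psi^\lambda := \omega^\lambda \up_{Z_\lambda}^{S_n}$.
\end{definition}

Let $\lambda^\circ := (2^{m_2},1^{m_1})$, so that $\lambda = \lambda^* \cup \lambda^\circ$ and $z_\lambda = z_{\lambda^*} z_{\lambda^\circ}$.
Writing $\circ$ for the induction product, we have $\psi^\lambda = \psi^{\lambda^\circ} \circ \psi^{\lambda^*}$.
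We shall compare $\psi^\lambda$ with the character
\[
    \Phi^\lambda := \psi^{\lambda^\circ} \circ \reg_{S_{|\lambda^*|}}
    = \omega^{\lambda^\circ} \up_{Z_{\lambda^\circ}}^{S_n},
\]
where $\reg$ denotes the regular character.
It is known~\cite{IRS} that $\psi^{\lambda^\circ}$ is the sum, with multiplicity one, of the characters $\chi^\kappa$ for which $\kappa$ has exactly $m_1$ odd columns.
The branching rule therefore gives
\begin{equation}\label{eq:T}
    \langle \Phi^\lambda, \chi^\nu \rangle = T_\lambda(\nu).
\end{equation}

\subsection{Densities}\label{subsec:densities}

The {\em density} of a nonzero character $\varphi$ of $S_n$ is the function
\[
    R_\varphi(\nu) := \frac{n! \, \langle \varphi, \chi^\nu \rangle}{\varphi(1) f^\nu}
    \qquad (\nu \vdash n).
\]
It is nonnegative, and $\EE R_\varphi = 1$. Here and below, expectations and norms of functions of $\nu \vdash n$ refer to $\Pl_n$.
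Note that $R_\lambda = R_{\psi^\lambda}$.

The {\em reduced type} of a permutation is the partition formed by its cycle lengths greater than $1$.
The letter $\rho$ always denotes a partition without parts of size $1$, possibly empty.
We write $s = |\rho|$ for its size, $c(\rho)$ for its number of parts, and $b_j$ for its number of parts of size $j$.
Let $(n)_s := n(n-1)\cdots(n-s+1)$.
There are $(n)_s/z_\rho$ permutations of reduced type $\rho$ in $S_n$. We shall use the bounds
\begin{equation}\label{eq:elementary}
    z_\rho \le \prod_j (j b_j)^{b_j} \le s^{c(\rho)},
    \qquad
    (n)_s \ge (n/e)^s \quad (s \le n).
\end{equation}
Let $\hchi^\nu(\rho)$ be the value of $\chi^\nu/f^\nu$ on permutations of reduced type $\rho$.
By column orthogonality, the functions
\[
    E_\rho^{(n)}(\nu) := \sqrt{(n)_s/z_\rho} \; \hchi^\nu(\rho)
    \qquad (|\rho| \le n)
\]
form an orthonormal basis of $L^2(\Pl_n)$.

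\begin{lemma}\label{t:expansion}
    Let $\varphi = \omega \up_H^{S_n}$, where $\omega$ is a linear character of $H \le S_n$.
    Let $W(\rho)$ be the sum of $\omega(h)$ over all $h \in H$ of reduced type $\rho$.
    Then, for every $M \le n$, the restriction $\varphi\down_{S_M}$ has density
    \[
        R_{\varphi\down_{S_M}}(\kappa)
        = \sum_{|\rho| \le M} W(\rho) \frac{(M)_s}{(n)_s} \, \hchi^\kappa(\rho)
        = \sum_{|\rho| \le M} W(\rho) \frac{\sqrt{z_\rho (M)_s}}{(n)_s} \, E_\rho^{(M)}(\kappa).
    \]
\end{lemma}

\begin{proof}
    By definition, this density is the sum over $g \in S_M$ of $\varphi(g)\chi^\kappa(g)/(\varphi(1) f^\kappa)$.
    If $g$ has reduced type $\rho$, the formula for an induced character gives $\varphi(g)/\varphi(1) = W(\rho) z_\rho/(n)_s$.
    There are $(M)_s/z_\rho$ such elements $g$.
\end{proof}

\begin{lemma}\label{t:restriction}
    For every nonzero character $\varphi$ of $S_n$ and every $M \le n$,
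    \[
        \EE \sqrt{R_\varphi} \le \EE \sqrt{R_{\varphi\down_{S_M}}} \, .
    \]
\end{lemma}

\begin{proof}
    Give a pair $\nu \vdash n$, $\kappa \vdash M$ the probability $f^\nu f^{\nu/\kappa} f^\kappa/n!$, where $f^{\nu/\kappa}$ counts standard tableaux of shape $\nu/\kappa$.
    By the branching rule the marginals are $\Pl_n$ and $\Pl_M$, and the conditional expectation of $R_\varphi(\nu)$ given $\kappa$ is
    \[
        \frac{M!}{\varphi(1) f^\kappa} \sum_\nu f^{\nu/\kappa} \langle \varphi, \chi^\nu \rangle
        = R_{\varphi\down_{S_M}}(\kappa).
    \]
    Now apply Jensen's inequality.
\end{proof}

\subsection{Gaussian limits}\label{subsec:gauss}

Define the Hermite polynomials by $e^{yx - y^2/2} = \sum_b \He_b(x) y^b/b!$.
The polynomials $H_b := \He_b/\sqrt{b!}$ form an orthonormal basis for the standard Gaussian measure.
Put $H_\rho := \prod_{j \ge 2} H_{b_j}(\xi_j)$.
We use the following form of Kerov's central limit theorem~\cite{Kerov}.

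\begin{theorem}\label{t:Kerov}{\rm \cite{Hora}, \cite[Section 6]{IO}}
    As $n \to \infty$, every finite collection of the variables $E_\rho^{(n)}$ converges jointly in distribution to the corresponding collection of variables $H_\rho$.
\end{theorem}

For real $a$ and $v \ge 0$, let
\[
    \Lambda_{a,v}(x) := \frac{1}{\sqrt{1+v}} \exp\left( \frac{x^2}{2} - \frac{(x-a)^2}{2(1+v)} \right),
    \qquad
    h_b(a,v) := \sqrt{b!} \; [\tau^b] \exp\left( a\tau + \frac{v\tau^2}{2} \right).
\]
Thus $\Lambda_{a,v}$ is the density of the normal law $N(a,1+v)$ with respect to $N(0,1)$.

\begin{lemma}\label{t:gauss}
    Let $\xi$ be a standard Gaussian variable.
    \begin{enumerate}
        \item[(a)] If $v < 1$ then $\Lambda_{a,v}(\xi) = \sum_b h_b(a,v) H_b(\xi)$ in $L^2$, and
        \[
            \sum_b h_b(a,v)^2 = \frac{1}{\sqrt{1-v^2}} \exp\left( \frac{a^2}{1-v} \right).
        \]
        \item[(b)] For all $v \ge 0$,
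        \[
            \EE \sqrt{\Lambda_{a,v}(\xi)}
            = \left( \frac{2\sqrt{1+v}}{2+v} \right)^{1/2} \exp\left( -\frac{a^2}{8+4v} \right).
        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $Y$ and $Y'$ be independent variables with law $N(a,v)$.
    Then $\Lambda_{a,v}(x) = \EE\, e^{Yx - Y^2/2}$. By Fubini's theorem,
    \[
        \EE [\Lambda_{a,v}(\xi) \He_b(\xi)] = \EE\, Y^b = \sqrt{b!}\; h_b(a,v)
    \]
    and
    \[
        \EE\, \Lambda_{a,v}(\xi)^2 = \EE\, e^{YY'} = \EE\, e^{aY + vY^2/2}.
    \]
    The last expression, and the one in (b), are standard Gaussian integrals. Parseval's identity completes the proof of (a).
\end{proof}

For $\alpha, \beta < 1$ we have $L_{\alpha,\beta} = \prod_{j \ge 2} \Lambda_{a_j,\beta^j}(\xi_j)$.
Since $a_j$ and $\beta^j$ decay geometrically, $\sum_j \EE |\log \Lambda_{a_j,\beta^j}(\xi_j)| < \infty$. The product therefore converges almost surely to a positive limit.
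By Lemma~\ref{t:gauss}(a) it also converges in $L^2$, with
\begin{equation}\label{eq:L}
    L_{\alpha,\beta} = \sum_\rho \Big( \prod_{j \ge 2} h_{b_j}(a_j,\beta^j) \Big) H_\rho,
    \qquad
    \EE L_{\alpha,\beta}^2 = \prod_{j \ge 2} \frac{\exp\big(a_j^2/(1-\beta^j)\big)}{\sqrt{1-\beta^{2j}}} .
\end{equation}

\section{A generating function for the density}\label{sec:gf}

In this section we compute the coefficients in the expansion of $R_\lambda$ (Proposition~\ref{t:gf}), and deduce a majorant for them (Lemma~\ref{t:majorant}).

\subsection{Main formula}

Let $W_\lambda(\rho)$ be the sum of $\omega^\lambda(z)$ over all $z \in Z_\lambda$ of reduced type $\rho$.
Then $W_\lambda(\varnothing) = 1$, and Lemma~\ref{t:expansion} with $M = n$ gives
\begin{equation}\label{eq:R}
    R_\lambda(\nu) = \sum_{|\rho| \le n} W_\lambda(\rho) \, \hchi^\nu(\rho).
\end{equation}
Let $\bt = (t_j)_{j \ge 2}$ be indeterminates, and write $\bt^\rho := \prod_j t_j^{b_j}$.
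For $i \ge 1$ define
\[
    F_i(y,\bt) := \sum_{\substack{\ell \ge 1,\ d \mid i \\ \ell d > 1}}
    \mu(d) \, \frac{y^\ell \, t_{\ell d}^{i/d}}{i \ell} ,
\]
where $\mu$ is the M\"obius function.
The following formula is obtained from the generating function of~\cite[Section 3]{AHR} by setting $t_1 = 1$. We include the short proof, which follows the one given there.

\begin{proposition}\label{t:gf}
    For every partition $\lambda$,
    \[
        \sum_\rho W_\lambda(\rho) \, \bt^\rho
        = \prod_{i \ge 1} \; \sum_{k \ge 0} i^k (m_i)_k \; [y^k] \exp F_i(y,\bt).
    \]
\end{proposition}

\begin{proof}
    Both sides are multiplicative over $i$, so it suffices to consider $G_i \wr S_{m_i}$.
    An element of this group permutes the blocks, and each cycle of blocks has a cycle product in $G_i$.
    Fix a cycle of $\ell$ blocks. Each value $\gamma \in G_i$ of its cycle product arises in $i^{\ell-1}$ ways, and contributes the factor $\zeta_i(\gamma)$ to $\omega^\lambda$.
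    If $\gamma$ has order $d$, the $i\ell$ points in these blocks split into $i/d$ cycles of length $\ell d$.
    The sum of $\zeta_i(\gamma)$ over the elements $\gamma$ of order $d$ is $\mu(d)$.

    The case $\ell = d = 1$ is that of a block which is fixed pointwise. Suppose that exactly $k$ blocks are not fixed pointwise.
    They can be chosen in $\binom{m_i}{k}$ ways and, by the exponential formula, their total weight is $k! \, [y^k] \exp F_i(iy,\bt)$.
    Summing over $k$ gives the claim.
\end{proof}

\subsection{A majorant}

\begin{lemma}\label{t:majorant}
    Let $w > 0$ and $g \ge 1$ be real numbers such that $i m_i w^i \le 1/2$ for all $i$, and put $Q_i := i m_i (w\sqrt g)^i$. Then
    \[
        \sum_\rho |W_\lambda(\rho)| \, w^{|\rho|} g^{c(\rho)}
        \le \exp \Big( \sum_{i \ge 1} (Q_i + 2Q_i^2) \Big).
    \]
\end{lemma}

\begin{proof}
    In Proposition~\ref{t:gf}, bound $(m_i)_k$ by $m_i^k$ and $|\mu(d)|$ by $1$, and then substitute $t_j = w^j g$.
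    The left hand side of the claim is thus at most
    \[
        \exp \Big( \sum_{i \ge 1} \sum_{\ell \ge 1} \frac{1}{i\ell}
        \sum_{\substack{d \mid i \\ \ell d > 1}} (i m_i w^i)^\ell g^{i/d} \Big).
    \]
    There are at most $i$ values of $d$.
    For $\ell = 1$ we have $d \ge 2$, so each term is at most $Q_i$.
    For $\ell \ge 2$ each term is at most $Q_i^2 (i m_i w^i)^{\ell-2} \le 2^{2-\ell} Q_i^2$.
    Summing over $\ell$ completes the proof.
\end{proof}

\section{Cycles of length at least three}\label{sec:long}

In this section we show that the parts of size at least $3$ behave like the regular character, and deduce Theorem~\ref{t:tableaux}.

\begin{proposition}\label{t:long}
    There is an absolute constant $C$ such that, if all the parts of $\lambda \vdash n$ are at least $3$, then
    \[
        \| R_\lambda - 1 \|_2 \le C/\sqrt n .
    \]
\end{proposition}

\begin{proof}
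    A nontrivial element of $Z_\lambda$ moves all the points of some block, so $W_\lambda(\rho) = 0$ for $0 < |\rho| < 3$.
    By~\eqref{eq:R}, the triangle inequality and~\eqref{eq:elementary},
    \[
        \| R_\lambda - 1 \|_2
        \le \sum_{\rho \ne \varnothing} |W_\lambda(\rho)| \sqrt{\frac{z_\rho}{(n)_s}}
        \le \sum_{s=3}^n \left( \frac{e}{n} \right)^{s/2} \sum_{|\rho| = s} |W_\lambda(\rho)| \, s^{c(\rho)/2} .
    \]
    Fix $s \le n$, and apply Lemma~\ref{t:majorant} with
    \[
        g := \sqrt s, \qquad w := \tfrac12 \, n^{-1/3} s^{-1/12}.
    \]
    Only $i \ge 3$ occur, and for these $i m_i w^i \le n w^3 \le 1/8$.
    Moreover $w\sqrt g \le 1/2$ and $n (w\sqrt g)^3 = \sqrt s/8$, so $Q_i \le 2^{-i}\sqrt s$. Hence
    \[
        \sum_{i \ge 3} (Q_i + 2Q_i^2) \le \frac{\sqrt s}{4} + \frac{s}{24} \le s.
    \]
    The inner sum over $|\rho| = s$ is therefore at most $(e/w)^s$. Since $2e^{3/2} < 9$,
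    \[
        \| R_\lambda - 1 \|_2 \le \sum_{s=3}^n \left( 9 \, s^{1/12} n^{-1/6} \right)^s .
    \]
    Each of the terms $s = 3,4,5$ is $O(n^{-1/2})$.
    The remaining terms add up to at most $\sum_{s=6}^n (9 n^{-1/12})^s = O(n^{-1/2})$.
\end{proof}

\begin{remark}
    The exponent $1/2$ is optimal. For $\lambda = (3^{n/3})$ we have $W_\lambda((3)) = -n/3$, so the coefficient of $E_{(3)}^{(n)}$ in $R_\lambda$ is asymptotic to $-1/\sqrt{3n}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:tableaux}]
    Put $N := |\lambda^*|$, and write
    \[
        \psi^{\lambda^*} - \frac{1}{z_{\lambda^*}} \, \reg_{S_N} = \sum_{\tau \vdash N} \ve_\tau \chi^\tau .
    \]
    By Proposition~\ref{t:long},
    \[
        \sum_\tau |\ve_\tau| f^\tau = \psi^{\lambda^*}(1) \, \| R_{\lambda^*} - 1 \|_1
        \le \frac{C}{\sqrt N} \, \psi^{\lambda^*}(1).
    \]
    Taking the induction product with $\psi^{\lambda^\circ}$ gives
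    \[
        \psi^\lambda - \frac{1}{z_{\lambda^*}} \, \Phi^\lambda = \sum_\tau \ve_\tau \; \psi^{\lambda^\circ} \circ \chi^\tau .
    \]
    Each $\psi^{\lambda^\circ} \circ \chi^\tau$ is a character of degree $\binom nN \psi^{\lambda^\circ}(1) f^\tau$.
    By~\eqref{eq:T}, the sum in the theorem is thus at most
    \[
        \binom nN \psi^{\lambda^\circ}(1) \sum_\tau |\ve_\tau| f^\tau
        \le \frac{C}{\sqrt N} \, \psi^\lambda(1). \qedhere
    \]
\end{proof}

\begin{corollary}\label{t:comparison}
    Let $N := |\lambda^*|$. Then $R_\lambda \le N! \, R_{\Phi^\lambda}$ pointwise and, if $N > 0$,
    \[
        \| R_\lambda - R_{\Phi^\lambda} \|_1 \le C/\sqrt N .
    \]
\end{corollary}

\begin{proof}
    We have $R_{\Phi^\lambda}(\nu) = z_{\lambda^\circ} T_\lambda(\nu)/f^\nu$, so the second claim is a restatement of Theorem~\ref{t:tableaux}.
    Since $\psi^{\lambda^*}$ is contained in $\reg_{S_N}$, the character $\psi^\lambda$ is contained in $\Phi^\lambda$. Hence $R_\lambda \le z_{\lambda^*} R_{\Phi^\lambda}$, and $z_{\lambda^*} \le N!$.
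\end{proof}

\section{Fixed points and cycles of length two}\label{sec:short}

In this section we find the limit of the density of $\Phi^\lambda$.
We allow a restriction to a smaller symmetric group, since this will give access to the region $\max(\alpha,\beta) \ge 1$.

\begin{proposition}\label{t:short}
    Assume that $m_1/\sqrt n \to \alpha < \infty$ and $2m_2/n \to \beta$. Let $M \le n$ satisfy $M/n \to \theta > 0$, and suppose that
    \[
        \alpha' := \alpha\sqrt\theta < 1, \qquad \beta' := \beta\theta < 1 .
    \]
    Then the density of $\Phi^\lambda\down_{S_M}$ converges in distribution to $L_{\alpha',\beta'}$.
\end{proposition}

The proof uses a bound on the numbers
\[
    \gamma_{p,q} := (m_1)_p \, 2^q (m_2)_q \, \frac{\sqrt{(M)_{p+2q}}}{(n)_{p+2q}} ,
\]
which we take to be $0$ unless $p \le m_1$, $q \le m_2$ and $p + 2q \le M$.

\begin{lemma}\label{t:gamma}
    Under the assumptions of Proposition~\ref{t:short}, $\gamma_{p,q} \to (\alpha')^p (\beta')^q$ for fixed $p$ and $q$.
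    Moreover, there are constants $K$ and $0 < r < 1$ such that, for all large $n$,
    \[
        0 \le \gamma_{p,q} \le K r^{p+q} \qquad (\forall\, p,q \ge 0).
    \]
\end{lemma}

\begin{proof}
    The limit is immediate from the definition. For the bound, assume that $\gamma_{p,q} \ne 0$, and put $s := p+2q$ and $n_1 := n - m_1 \ge 2m_2$. Then
    \[
        \gamma_{p,q}^2 = \frac{(M)_s}{(n)_s} \cdot \frac{(m_1)_p^2}{(n)_p} \cdot \frac{\big(2^q (m_2)_q\big)^2}{(n-p)_{2q}} .
    \]
    The first factor is at most $(M/n)^s$, and the second is at most $(m_1^2/n)^p$.
    Since $n - p \ge n_1 \ge 2q$, the third is at most
    \[
        \prod_{i=0}^{q-1} \left( \frac{2m_2 - 2i}{n_1 - 2i} \right)^2 \frac{n_1 - 2i}{n_1 - 2i - 1}
        \le \left( \frac{2m_2}{n_1} \right)^{2q} \prod_{k=1}^{q} \frac{2k}{2k-1}
        \le (2q+1) \left( \frac{2m_2}{n_1} \right)^{2q}.
    \]
    Therefore
    \[
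        \gamma_{p,q} \le \sqrt{2q+1} \left( \frac{m_1 \sqrt M}{n} \right)^p \left( \frac{2m_2 M}{n_1 n} \right)^q .
    \]
    The two bases tend to $\alpha'$ and $\beta'$, so any $r$ with $\max(\alpha',\beta') < r < 1$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:short}]
    Write the density as $\sum_\rho d_\rho E_\rho^{(M)}$, with $d_\rho := 0$ for $|\rho| > M$.
    By Lemma~\ref{t:expansion}, and by Proposition~\ref{t:gf} for $\lambda^\circ$,
    \begin{equation}\label{eq:d}
        d_\rho = \sqrt{z_\rho} \sum_{p + 2q = |\rho|} \gamma_{p,q} \;
        [y_1^p \, y_2^q \, \bt^\rho] \exp\big( F_1(y_1,\bt) + F_2(y_2,\bt) \big),
    \end{equation}
    where
    \[
        F_1(y,\bt) = \sum_{j \ge 2} \frac{y^j t_j}{j},
        \qquad
        F_2(y,\bt) = \sum_{j \ge 2} \frac{y^j t_j^2}{2j} - \sum_{\ell \ge 1} \frac{y^\ell t_{2\ell}}{2\ell} .
    \]
    Put $t_j = \sqrt j \, \tau_j$ and $a_j = a_j(\alpha',\beta')$. Then
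    \[
        F_1(\alpha',\bt) + F_2(\beta',\bt) = \sum_{j \ge 2} \left( a_j \tau_j + \frac{(\beta')^j \tau_j^2}{2} \right).
    \]
    Since $z_\rho = \prod_j j^{b_j} b_j!$, the first part of Lemma~\ref{t:gamma} gives
    \[
        d_\rho \to d_\rho^\infty := \prod_{j \ge 2} h_{b_j}\big(a_j, (\beta')^j\big)
    \]
    for each fixed $\rho$.

    Now replace the minus sign in $F_2$ by a plus sign, and use the second part of Lemma~\ref{t:gamma} in~\eqref{eq:d}.
    The same computation shows that, for all large $n$ and all $\rho$,
    \[
        |d_\rho| \le K \prod_{j \ge 2} h_{b_j}(a_j^+, r^j),
        \qquad
        a_j^+ := \frac{r^j + r^{j/2}}{\sqrt j} .
    \]
    By Lemma~\ref{t:gauss}(a), the squares of these bounds have a finite sum over $\rho$.
    Hence the $L^2$ norm of $\sum_{|\rho| > S} d_\rho E_\rho^{(M)}$ tends to $0$ as $S \to \infty$, uniformly for large $n$.
    For fixed $S$, Theorem~\ref{t:Kerov} shows that $\sum_{|\rho| \le S} d_\rho E_\rho^{(M)}$ converges in distribution to $\sum_{|\rho| \le S} d_\rho^\infty H_\rho$.
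    By~\eqref{eq:L}, the latter sum tends to $L_{\alpha',\beta'}$ in $L^2$ as $S \to \infty$. The result follows.
\end{proof}

\section{Proofs of Theorems~\ref{t:criterion} and~\ref{t:limit}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
    (a) Here $|\lambda^*| = n - m_1 - 2m_2 \to \infty$, so $\| R_\lambda - R_{\Phi^\lambda} \|_1 \to 0$ by Corollary~\ref{t:comparison}.
    The claim follows from Proposition~\ref{t:short} with $M = n$.

    (b) Assume first that $\alpha = \infty$.
    By Pieri's rule, every constituent $\chi^\nu$ of $\psi^\lambda$ has $\nu_1 \ge m_1$.
    By the Robinson--Schensted correspondence, $\Pl_n(\nu_1 \ge m_1)$ is the probability that a uniform permutation has an increasing subsequence of length $m_1$. This is at most
    \[
        \frac{1}{m_1!} \binom{n}{m_1} \le \left( \frac{e^2 n}{m_1^2} \right)^{m_1} \to 0 .
    \]
    Thus $R_\lambda = 0$ with probability tending to $1$.

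    Assume now that $\alpha < \infty$.
    Put $\theta_0 := \alpha^{-2}$ if $\alpha \ge 1$, and $\theta_0 := 1$ otherwise.
    Then $\alpha_0 := \alpha\sqrt{\theta_0}$ and $\beta_0 := \beta\theta_0$ satisfy $\max(\alpha_0,\beta_0) = 1$.
    For $0 < \theta < \theta_0$, Proposition~\ref{t:short} applies with $M = \lfloor \theta n \rfloor$.
    Square roots of densities have $L^2$ norm $1$, so they are uniformly integrable.
    Together with Lemma~\ref{t:restriction}, this gives
    \[
        \limsup_{n \to \infty} \EE \sqrt{R_{\Phi^\lambda}}
        \le \EE \sqrt{L_{\alpha',\beta'}}
        \le \prod_{j=2}^{J} \EE \sqrt{\Lambda_{a_j(\alpha',\beta'),\, (\beta')^j}(\xi_j)}
    \]
    for every $J$. The second inequality holds because the product of the omitted factors is independent of the others and has mean $1$.

    Let $\theta$ increase to $\theta_0$. By Lemma~\ref{t:gauss}(b), the finite product tends to its value at $(\alpha_0,\beta_0)$, and all its factors are at most $1$.
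    If $\beta_0 = 1$, each factor is at most $(2\sqrt2/3)^{1/2} < 1$.
    If $\alpha_0 = 1$, then $a_j^2 = 1/j$ for odd $j$, and the corresponding factor is at most $\exp(-1/(12j))$.
    In both cases the product tends to $0$ as $J \to \infty$.
    Hence $R_{\Phi^\lambda} \to 0$ in probability.

    Every subsequence has a further subsequence along which $|\lambda^*|$ is bounded or tends to infinity.
    In either case, Corollary~\ref{t:comparison} shows that $R_\lambda \to 0$ in probability along it. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
    Passing to subsequences, we may assume that the limits $\alpha$ and $\beta$ of Theorem~\ref{t:limit} exist.
    By that theorem, $R_\lambda \to 1$ in probability if and only if $\alpha, \beta < 1$ and $L_{\alpha,\beta} = 1$ almost surely.
    We have $\EE L_{\alpha,\beta} = 1$, so the last condition means that $\EE L_{\alpha,\beta}^2 = 1$.
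    By~\eqref{eq:L}, this happens exactly when $\beta = 0$ and all the $a_j$ vanish, that is, when $\alpha = \beta = 0$.
\end{proof}

Corollary~\ref{cor:families} is an immediate consequence.

\section{Balanced shapes}\label{sec:balanced}

In this section we prove Theorem~\ref{t:balanced}, and show that its conditions are sharp.
We use Lemma~\ref{t:majorant} again, now together with a pointwise character bound in place of orthogonality.

\subsection{A character bound}

Put $\|\rho\| := |\rho| - c(\rho)$, so that $s/2 \le \|\rho\| \le s$.

\begin{theorem}\label{t:FS}{\rm \cite[Theorem 1]{FS}}
    There is a constant $A \ge 1$ such that, for all $\nu \vdash n$ and $|\rho| \le n$,
    \[
        |\hchi^\nu(\rho)| \le \left( A \max\left( \frac{\nu_1}{n}, \frac{\nu'_1}{n}, \frac{\|\rho\|}{n} \right) \right)^{\|\rho\|} ,
    \]
    where $\nu'$ is the conjugate partition.
\end{theorem}

This has to be supplemented for $s > n^{2/3}$.
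Bounds for that range were obtained by Teyssier and Th\'evenin~\cite{TT}; we give a direct proof of the form that we need.
For $2 \le s \le n$, put
\[
    u_s := \max\left( 1, \, \min\left( \frac{s}{\sqrt n}, \sqrt{\frac ns} \right) \right).
\]
If $u_s > 1$, multiplying suitable powers of the two terms in the minimum shows that
\begin{equation}\label{eq:u}
    u_s^4 \le s, \qquad u_s^3 \le \sqrt n .
\end{equation}
These inequalities are trivial when $u_s = 1$.

\begin{lemma}\label{t:char_bound}
    For every $B \ge 1$ there is a constant $K \ge 1$ such that, for every $B$-balanced $\nu \vdash n$ and every $\rho$ with $2 \le s = |\rho| \le n$,
    \[
        |\hchi^\nu(\rho)| \le K^s \left( u_s/\sqrt n \right)^{\|\rho\|} .
    \]
\end{lemma}

\begin{proof}
    Theorem~\ref{t:FS} gives the bound $(AB)^s \max(n^{-1/2}, s/n)^{\|\rho\|}$.
    It therefore suffices to prove also that $|\hchi^\nu(\rho)| \le K^s s^{-\|\rho\|/2}$.

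    Let $\kappa \vdash s$ be contained in $\nu$, and let $D := \nu'_1$.
    Okounkov and Olshanski~\cite[Theorems 8.1 and 11.1]{OO} proved that
    \[
        \frac{f^{\nu/\kappa}}{f^\nu} = \frac{1}{(n)_s} \sum_T \prod_{\square \in \kappa} \big( \nu_{T(\square)} - \ct(\square) \big).
    \]
    Here $\ct$ denotes the content, and $T$ runs over the reverse semistandard tableaux of shape $\kappa$ with entries in $\{1,\ldots,D\}$.
    Each factor has absolute value at most $2B\sqrt n$. By the hook-content formula, the number of tableaux is
    \[
        \frac{f^\kappa}{s!} \prod_{\square \in \kappa} (D + \ct(\square)) \le \frac{f^\kappa}{s!} \, (2B\sqrt n)^s .
    \]
    With~\eqref{eq:elementary}, this gives $f^{\nu/\kappa}/f^\nu \le (4eB^2)^s f^\kappa/s!$.
    Now restrict $\chi^\nu$ to $S_s$ and apply the Cauchy--Schwarz inequality:
    \[
        |\hchi^\nu(\rho)|
        \le \frac{(4eB^2)^s}{s!} \sum_{\kappa \vdash s} f^\kappa |\chi^\kappa(\rho)|
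        \le (4eB^2)^s \sqrt{\frac{z_\rho}{s!}}
        \le (4e^{3/2}B^2)^s \, s^{-\|\rho\|/2} .
    \]
    The last step uses~\eqref{eq:elementary} once more.
\end{proof}

\subsection{Proof of Theorem~\ref{t:balanced}}

For $x \ge 1$, define
\[
    \delta_i :=
    \begin{cases}
        i m_i \, x^i n^{-i/4}, & \text{if } 1 \le i \le 4; \\
        x^4 (x n^{-1/6})^{i-4}, & \text{if } i \ge 5,
    \end{cases}
    \qquad \text{and} \qquad
    \delta(x) := \sum_{i \ge 1} \delta_i .
\]

\begin{lemma}\label{t:layer}
    If $\delta(x) \le 1/2$ then, for every $B$-balanced $\nu \vdash n$ and every $2 \le s \le n$,
    \[
        \sum_{|\rho| = s} |W_\lambda(\rho) \, \hchi^\nu(\rho)| \le (eK/x)^s ,
    \]
    with $K$ as in Lemma~\ref{t:char_bound}.
\end{lemma}

\begin{proof}
    Put $u := u_s$ and $\ve := u/\sqrt n$, so that $\ve \le n^{-1/3}$ by~\eqref{eq:u}.
    We apply Lemma~\ref{t:majorant} with $w := x\ve$ and $g := 1/\ve$. Then
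    \[
        w^{|\rho|} g^{c(\rho)} = x^{|\rho|} \ve^{\|\rho\|},
        \qquad
        Q_i = i m_i (x\sqrt\ve)^i .
    \]
    For $i \le 4$ we have $Q_i = \delta_i u^{i/2} \le \delta_i u^2$.
    For $i \ge 5$ we have $i m_i \le n$, so again
    \[
        Q_i \le n x^4 \ve^2 (x\sqrt\ve)^{i-4} \le \delta_i u^2 .
    \]
    The hypothesis of Lemma~\ref{t:majorant} concerns $i m_i w^i = Q_i \ve^{i/2}$.
    This equals $\delta_1 (u^2/\sqrt n)^{1/2}$ for $i = 1$, and is at most $\delta_i u^3/\sqrt n$ for $i \ge 2$.
    By~\eqref{eq:u}, it is at most $\delta_i \le 1/2$ in both cases.
    Finally,
    \[
        \sum_i (Q_i + 2Q_i^2) \le \delta(x) u^2 + 2\delta(x)^2 u^4 \le u^4 \le s .
    \]
    Thus $\sum_{|\rho| = s} |W_\lambda(\rho)| \, \ve^{\|\rho\|} \le (e/x)^s$, and Lemma~\ref{t:char_bound} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:balanced}]
    Fix $x \ge 2eK$. By assumption, $\delta(x) \to 0$.
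    For large $n$, equation~\eqref{eq:R} and Lemma~\ref{t:layer} therefore give
    \[
        |R_\lambda(\nu) - 1| \le \sum_{s \ge 2} (eK/x)^s \le 2 (eK/x)^2
    \]
    for all $B$-balanced $\nu$. Since $x$ may be arbitrarily large, the theorem follows.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{t:sharp}
    Let $r \in \{1,2,3,4\}$, and let $\gamma > 0$ be sufficiently small.
    Let $\lambda \vdash n$ consist of $\lfloor \gamma n^{r/4} \rfloor$ parts of size $r$ and one further part.
    Then there are $2$-balanced partitions $\nu \vdash n$ for which $R_\lambda(\nu)$ has a limit different from $1$.
\end{proposition}

\begin{proof}
    Let all the rows of $\nu$, except possibly the last one, have length $\lfloor 2\sqrt n \rfloor$. Then
    \[
        \sqrt n \; \hchi^\nu((2)) = \sqrt n \, \binom n2^{-1} \sum_{\square \in \nu} \ct(\square) \to \eta := \frac32 .
    \]
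    Fix $\rho$. By Theorem~\ref{t:FS}, $n^{s/4} \hchi^\nu(\rho) \to 0$ unless $\rho = (2^b)$ for some $b$.
    In that case $n^{s/4} \hchi^\nu(\rho) \to \eta^b$, by Biane's asymptotic factorization of normalized characters of balanced shapes~\cite{Biane}.
    On the other hand, Proposition~\ref{t:gf} gives
    \[
        n^{-s/4} \, W_\lambda(\rho) \to [\bt^\rho] \exp F_r(r\gamma,\bt).
    \]
    Take $x = 2eK$. If $\gamma$ is small then $\delta(x) \le 1/2$ for large $n$, so Lemma~\ref{t:layer} allows us to pass to the limit in~\eqref{eq:R} term by term.
    The limit is $\exp F_r(r\gamma,\bt)$, evaluated at $t_2 = \eta$ and $t_j = 0$ $(j > 2)$.
    Its logarithm is $r\gamma^2\eta^r/2$ for odd $r$, and $r\gamma^2\eta^r/2 - \gamma\eta^{r/2}$ for even $r$.
    Both are nonzero for small $\gamma > 0$.
\end{proof}

\section{Random cycle types}\label{sec:random}

In this section we apply Theorem~\ref{t:limit} to three natural random choices of $\lambda$. Let
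\[
    \Delta(\lambda) := \tfrac12 \, \EE |R_\lambda - 1| = \EE \max(1 - R_\lambda, 0).
\]
This is the total variation distance between $\Pl_n$ and the distribution of the dimension of $\psi^\lambda$ among its isotypic components.

\begin{corollary}\label{cor:TV}
    Assume that $m_1/\sqrt n \to \alpha$ and $m_2 = o(n)$. Then $\Delta(\lambda) \to \Delta_\alpha$, where
    \[
        \Delta_\alpha :=
        \begin{cases}
            \erf\left( \sqrt{\big( -\log(1-\alpha^2) - \alpha^2 \big)/8} \right), & \text{if } \alpha < 1; \\
            1, & \text{if } \alpha \ge 1.
        \end{cases}
    \]
\end{corollary}

\begin{proof}
    The function $\max(1-x,0)$ is bounded and continuous for $x \ge 0$, so Theorem~\ref{t:limit} applies.
    For $\alpha < 1$, the variable $L_{\alpha,0}$ has the law of $\exp(\sigma\xi - \sigma^2/2)$, where $\xi$ is standard Gaussian and
    \[
        \sigma^2 = \sum_{j \ge 2} \frac{\alpha^{2j}}{j} = -\log(1-\alpha^2) - \alpha^2 .
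    \]
    The limit is thus the total variation distance between $N(0,1)$ and $N(\sigma,1)$, which is $\erf(\sigma/\sqrt8)$.
\end{proof}

\begin{corollary}\label{cor:random}
    Let $\lambda \vdash n$ be random.
    \begin{enumerate}
        \item[(a)] If $\lambda$ has the Plancherel distribution, then $\Delta(\lambda) \to 0$ in probability.
        \item[(b)] The same holds if $\lambda$ is the cycle type of a uniform permutation of odd order in $S_n$.
        \item[(c)] If $\lambda$ is a uniform partition of $n$, then $\Delta(\lambda)$ converges in distribution to $\Delta_X$, where $X$ is exponential with rate $\pi/\sqrt6$.
        This limit is almost surely positive, and equals $1$ with probability $e^{-\pi/\sqrt6} \approx 0.277$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    By Corollary~\ref{cor:TV} and the extended continuous mapping theorem, it suffices to show that $m_2/n \to 0$ in probability, and to find the limit law of $m_1/\sqrt n$.

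    (a) Both $\lambda'_1/\sqrt n$ and $\lambda'_2/\sqrt n$ tend to $2$ in probability~\cite{VK}.
    Now use $m_1 = \lambda'_1 - \lambda'_2$ and $m_2 \le \lambda'_2$.

    (b) Here $m_2 = 0$. The number $o_n$ of permutations of odd order in $S_n$ is $(n-1)!!^2$ for even $n$, and $n!! \, (n-2)!!$ for odd $n$; see~\cite{AHR}.
    The expectation of $m_1$ is therefore $n \, o_{n-1}/o_n \le 2$.

    (c) The probability that $m_i \ge k$ is $p(n-ik)/p(n)$, where $p$ is the partition function.
    By the Hardy--Ramanujan formula, this tends to $e^{-\pi x/\sqrt6}$ for $i = 1$ and $k \sim x\sqrt n$. For $i = 2$ and $k \sim xn$ with $x > 0$, it tends to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
    R.\ M.\ Adin and A.\ Frumkin,
    {\em The conjugacy character of $S_n$ tends to be regular},
    Israel J.\ Math.~{\bf 59} (1987), 234--240.

\bibitem{AHR}
    R.\ M.\ Adin, P.\ Heged\H{u}s and Y.\ Roichman,
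    {\em Descent set distribution for permutations with cycles of only odd or only even lengths},
    Algebr.\ Comb.~{\bf 9} (2026), 161--182.

\bibitem{ART}
    R.\ M.\ Adin, Y.\ Roichman and N.\ Tsilevich,
    {\em Asymptotics of higher Lie characters},
    preprint, 2025.

\bibitem{BR}
    J.\ Baik and E.\ M.\ Rains,
    {\em The asymptotics of monotone subsequences of involutions},
    Duke Math.\ J.~{\bf 109} (2001), 205--281.

\bibitem{Biane}
    P.\ Biane,
    {\em Representations of symmetric groups and free probability},
    Adv.\ Math.~{\bf 138} (1998), 126--181.

\bibitem{EG}
    S.\ Eberhard and D.\ Garzoni,
    {\em Probability of generation by random permutations of given cycle type},
    preprint, 2022.

\bibitem{FS}
    V.\ F\'eray and P.\ \'Sniady,
    {\em Asymptotics of characters of symmetric groups related to Stanley character formula},
    Ann.\ of Math.~{\bf 173} (2011), 887--906.

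\bibitem{Hora}
    A.\ Hora,
    {\em Central limit theorem for the adjacency operators on the infinite symmetric group},
    Comm.\ Math.\ Phys.~{\bf 195} (1998), 405--416.

\bibitem{HJKY}
    J.\ Huh, W.-S.\ Jung, J.\ S.\ Kim and M.\ Yoo,
    {\em Thrall's problem for two rows},
    preprint, 2026, arXiv:2605.17880.

\bibitem{IRS}
    N.\ F.\ J.\ Inglis, R.\ W.\ Richardson and J.\ Saxl,
    {\em An explicit model for the complex representations of $S_n$},
    Arch.\ Math.~{\bf 54} (1990), 258--259.

\bibitem{IO}
    V.\ Ivanov and G.\ Olshanski,
    {\em Kerov's central limit theorem for the Plancherel measure on Young diagrams},
    in: Symmetric Functions 2001: Surveys of Developments and Perspectives, Kluwer, Dordrecht, 2002, 93--151.

\bibitem{Janson}
    S.\ Janson,
    {\em Random regular graphs: asymptotic distributions and contiguity},
    Combin.\ Probab.\ Comput.~{\bf 4} (1995), 369--405.

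\bibitem{KS}
    J.\ Kempe and A.\ Shalev,
    {\em The hidden subgroup problem and permutation group theory},
    Proc.\ 16th ACM--SIAM Symposium on Discrete Algorithms (2005), 1118--1125.

\bibitem{Kerov}
    S.\ Kerov,
    {\em Gaussian limit for the Plancherel measure of the symmetric group},
    C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I~{\bf 316} (1993), 303--308.

\bibitem{KW}
    W.\ Kra\'skiewicz and J.\ Weyman,
    {\em Algebra of coinvariants and the action of a Coxeter element},
    Bayreuth.\ Math.\ Schr.~{\bf 63} (2001), 265--284.

\bibitem{Meliot}
    P.-L.\ M\'eliot,
    {\em Kerov's central limit theorem for Schur--Weyl and Gelfand measures},
    Proc.\ FPSAC 2011, Discrete Math.\ Theor.\ Comput.\ Sci.\ Proc.

\bibitem{OO}
    A.\ Okounkov and G.\ Olshanski,
    {\em Shifted Schur functions},
    St.\ Petersburg Math.\ J.~{\bf 9} (1998), 239--300.

\bibitem{Schocker}
    M.\ Schocker,
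    {\em Multiplicities of higher Lie characters},
    J.\ Aust.\ Math.\ Soc.~{\bf 75} (2003), 9--21.

\bibitem{Swanson}
    J.\ P.\ Swanson,
    {\em On the existence of tableaux with given modular major index},
    Algebr.\ Comb.~{\bf 1} (2018), 3--21.

\bibitem{TT}
    L.\ Teyssier and P.\ Th\'evenin,
    {\em Bounds on skew dimensions and characters of symmetric groups via thick hook decompositions},
    preprint, 2025.

\bibitem{Thrall}
    R.\ M.\ Thrall,
    {\em On symmetrized Kronecker powers and the structure of the free Lie ring},
    Amer.\ J.\ Math.~{\bf 64} (1942), 371--388.

\bibitem{VK}
    A.\ M.\ Vershik and S.\ V.\ Kerov,
    {\em Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux},
    Soviet Math.\ Dokl.~{\bf 18} (1977), 527--531.

\end{thebibliography}
\end{document}
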